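\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=28mm,vmargin=30mm]{geometry}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\Poly}[1]{\mathcal{P}^{#1}}
\newcommand{\Rec}{\mathcal{R}}
\newcommand{\Ai}{\mathcal{A}^{\rm i}}
\newcommand{\Ab}{\mathcal{A}^{\rm b}}
\newcommand{\Aa}{\mathcal{A}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Summation-by-parts operators of arbitrary order and optimal width on general point clouds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Finite difference formulas on scattered nodes are easily made either high-order accurate or conservative.
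We prove that both properties can always be achieved together, with local stencils, positive nodal volumes, and bounds that do not depend on the order.
Specifically, on every point cloud of fill distance $h$ in a bounded Lipschitz domain, and for every degree $p$ with $p^2h$ below a constant, we construct diagonal-norm summation-by-parts operators of degree $p$.
Their stencils have radius $O(ph)$ in the interior and $O(p^2h)$ near the boundary, and their norm is $O(h^{-1})$.
All constants depend only on the domain, and the nodes need not be separated.
The restriction on $p$ and the interior radius are sharp, and the boundary radius is sharp up to logarithms.
The construction uses only independent local problems, which define a conforming reconstruction that preserves both polynomials and moments.
For symmetric hyperbolic systems, we obtain energy-stable schemes that converge with any prescribed order, and root-exponentially for analytic solutions.
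\end{abstract}

\section{Introduction}

This paper concerns discrete derivatives on scattered nodes that are accurate, local, and satisfy an exact integration by parts formula.
We address the question of whether such derivatives exist, at any order, on a point cloud that one is not free to choose.

Let $\Omega\subset\Real^d$, $d\ge1$, be a bounded Lipschitz domain with outward unit normal $n$, and let $X=\{x_i\}\subset\overline\Omega$ be a finite set of nodes.
Denote by $v_X$ the vector of nodal values of a function $v$, and by $\Poly{p}$ the polynomials of total degree $\le p$.
Following \cite{HDZ}, the matrices $D_k=V^{-1}Q_k$, $1\le k\le d$, are \emph{diagonal-norm summation-by-parts (SBP) operators of degree $p$} if $V=\diag(V_i)$ with $V_i>0$ and
\begin{subequations}\label{eq:sbp}
\begin{alignat}{2}
D_kP_X&=(\partial_kP)_X &\qquad&\forall P\in\Poly{p},\label{eq:sbp:a}\\
Q_k+Q_k^\top&=E_k,\qquad P_X^\top E_k\widetilde P_X=\int_{\partial\Omega}P\widetilde P\,n_k &\qquad&\forall P,\widetilde P\in\Poly{p}.\label{eq:sbp:b}
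\end{alignat}
\end{subequations}
The notion goes back to Kreiss and Scherer \cite{KS}; see \cite{SN} for a review.
Condition \eqref{eq:sbp:b} gives conservation and energy estimates.
A diagonal $V$ gives explicit schemes, and underlies entropy-stable discretizations of nonlinear conservation laws \cite{FC}.
For practical use, $Q_k$ must also be sparse, and $D_k$ must be small enough in norm to allow time steps of the order of the node spacing.

On scattered nodes these requirements compete.
Moving least squares formulas satisfy \eqref{eq:sbp:a} on stencils of radius $O(p^2h)$, where $h$ is the fill distance \cite[Chapters 3 and 4]{Wendland}, but in general they violate \eqref{eq:sbp:b}.
Particle methods with antisymmetric pair coefficients, such as \cite{HSS}, are conservative, but do not satisfy \eqref{eq:sbp:a} at high order.
Consistency and stability are among the grand challenges listed for smoothed particle hydrodynamics in \cite{Vacondio}.
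Conservation and consistency have been combined by solving global problems for the coefficients \cite{Chiu,Trask}.

In the SBP literature, it is known that operators of degree $p$ exist on unisolvent nodes whenever these carry a positive quadrature rule of degree $2p-1$ \cite{HDZ}; see \cite{Glaubitz} for general function spaces.
These operators are dense, and are meant for use on a single element.
The closest work to the present one is that of Hicken, Yan and Kaur \cite{HYK}, who assemble sparse high-order operators on point clouds from a temporary cut-cell mesh.
There, a positive $V$ is sought by solving a global system of linear inequalities, and the construction is conditional on its feasibility.
To the best of our knowledge, no unconditional existence theorem for sparse operators of arbitrary order on general clouds is available.
Nor is it known how wide the stencils must be, or whether the norm of $D_k$ must grow with $p$.

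In the present work we answer these questions.
Theorem \ref{thm:main} provides SBP operators on every cloud with $p^2h\le c$.
The volumes $V_i$ are within a factor of two of the Voronoi volumes, the stencil radius is $O(ph)$ away from a boundary layer and $O(p^2h)$ inside it, and $\|D_k\|=O(h^{-1})$.
No constant depends on $p$ or on the cloud.
Thus, up to constants, the interior stencil on an arbitrary cloud is no wider than the classical central difference on a uniform grid.

The central tool is a local reconstruction $\Rec$ of nodal values as Lipschitz functions.
It reproduces polynomials, and the moments of $\Rec f$ equal the discrete moments of $f$.
These two properties turn continuous integration by parts into \eqref{eq:sbp}.
Several ingredients are borrowed.
Conforming reconstructions that preserve moments are used to obtain consistency in nonconforming methods; see \cite{VZ,CQDP}.
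We glue local polynomials by a partition of unity as in \cite{MB}, and each local polynomial is a hyperinterpolant in the sense of \cite{Sloan}.
Local positive quadratures come from the duality argument of \cite{MNW}.
To reach the radius $O(ph)$, we let the partition of unity vanish to order $2p$ at the edge of each interior patch, and use the fact that polynomials with such weights are negligible near that edge \cite{MS}.

Section \ref{sec:setting} describes the discrete setting and the reconstruction.
Section \ref{sec:main} contains the main results.
Their sharpness is examined in Section \ref{sec:sharp}, and the weighted inverse inequalities are proved in Appendix \ref{sec:appx}.
The results are theoretical: all integrals are taken exact, and no attempt is made to optimize the constants.

\section{Discrete setting}\label{sec:setting}

\subsection{Point cloud}

The fill distance of $X$ is $h:=\sup_{x\in\Omega}\min_i|x-x_i|$.
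Let $C_i\subset\Omega$ be the Voronoi cell of $x_i$ and $m_i:=|C_i|$.
The cells partition $\Omega$ up to a null set, $m_i>0$, and $|x-x_i|\le h$ for $x\in C_i$.
We assume no lower bound on the distance between nodes.

Since $\Omega$ is Lipschitz, there are $L,r_\Omega>0$ with the following property.
For each $b\in\partial\Omega$ there are Cartesian coordinates $y=(y',y_d)$ centered at $b$, and an $L$-Lipschitz function $\varphi$ with $\varphi(0)=0$, such that $\Omega$ coincides with $\{y_d>\varphi(y')\}$ in the ball $B(b,r_\Omega)$.

The norms of $L^2(\Omega)$ and $L^2(\partial\Omega)$ are denoted by $\|\cdot\|$ and $\|\cdot\|_{\partial}$.
We write $\alpha\lesssim\beta$ if $\alpha\le C\beta$ with $C$ depending only on $\Omega$, and $\alpha\simeq\beta$ if in addition $\beta\lesssim\alpha$.
In particular, hidden constants never depend on $p$, $h$ or $X$.

\subsection{Partition of unity}

Let $p\ge1$.
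Given a parameter $\Lambda\ge1$, set
\[
N:=2p,\qquad r:=\Lambda ph,\qquad s:=r/\sqrt N,\qquad \varrho:=4\sqrt d\,\Lambda p^2h,\qquad M:=8(L+1).
\]
We assume throughout that
\begin{equation}\label{eq:small}
2\varrho\sqrt{1+M^2}<r_\Omega .
\end{equation}
The constants in Lemmas \ref{lem:pu} and \ref{lem:inverse} do not depend on $\Lambda$.
The value of $\Lambda$ will be fixed in Lemma \ref{lem:quad}, after which \eqref{eq:small} is a condition of the form $p^2h\le c$.

The \emph{interior patches} are indexed by $\Ai:=\{a\in s\mathbb Z^d\cap\Omega:\dist(a,\partial\Omega)>\sqrt d\,r\}$ and carry the weights
\[
W_a(x):=\prod_{k=1}^d\Big(1-\frac{|(x-a)_k|^2}{r^2}\Big)_+^N ,
\]
whose supports lie in $\Omega$.
The \emph{boundary patches} are indexed by a maximal $\varrho/2$-separated set $\Ab\subset\partial\Omega$.
In the coordinates attached to $b\in\Ab$, their weights are
\[
W_b(x):=\min\Big\{1,\Big(2-\frac{\nu_b(x)}{\varrho}\Big)_+\Big\}^2,\qquad \nu_b(x):=\max\Big\{|y'|,\frac{|y_d|}{M}\Big\}.
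\]
By \eqref{eq:small}, $\supp W_b\subset B(b,r_\Omega)$.
Since $\Ab$ is separated, these supports have bounded overlap.
Moreover,
\begin{equation}\label{eq:gradWb}
|\nabla W_b|\lesssim\varrho^{-1}W_b^{1/2}\lesssim h^{-1}W_b^{1/2}.
\end{equation}
On $\overline\Omega$ we define, with $\Aa:=\Ai\cup\Ab$,
\[
Z:=\sum_{a\in\Aa}W_a,\qquad w_a:=\frac{W_a}{Z}.
\]

\begin{lemma}[Properties of the partition]\label{lem:pu}
On $\overline\Omega$ we have $Z\simeq1$.
The functions $w_a$ are Lipschitz and nonnegative, their sum is $1$, and, almost everywhere,
\[
\sum_a|\nabla W_a|+\sum_a|\nabla w_a|\lesssim h^{-1}.
\]
\end{lemma}

\begin{proof}
In the variable $t=(x-a)_k/s$, each factor of an interior weight equals $(1-t^2/N)_+^N$.
This is at most $e^{-t^2}$ and, since $N\ge2$, its derivative is at most $2|t|e^{-t^2/2}$ in absolute value.
Summing over the lattice, the interior weights contribute $\lesssim1$ to $Z$ and $\lesssim s^{-1}\lesssim h^{-1}$ to $\sum_a|\nabla W_a|$.
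The boundary weights obey the same bounds by \eqref{eq:gradWb} and bounded overlap.

It remains to bound $Z$ from below.
If $\dist(x,\partial\Omega)>2\sqrt d\,r$, a lattice point $a$ nearest to $x$ belongs to $\Ai$, and $W_a(x)\ge(1-\frac1{4N})^{Nd}\ge(\frac34)^d$.
Otherwise $\dist(x,\partial\Omega)\le\varrho/2$.
Then $|x-b|\le\varrho$ for some $b\in\Ab$, and $W_b(x)=1$.
The bound on $\nabla w_a$ follows from the quotient rule.
\end{proof}

The choice of the two radii $r$ and $\varrho$ is explained by the following lemma, proved in Appendix \ref{sec:appx}.

\begin{lemma}[Weighted inverse inequalities]\label{lem:inverse}
For all $a\in\Aa$, $P\in\Poly{2p}$, $q\in\{1,2\}$ and $1\le k\le d$,
\begin{equation}\label{eq:inverse}
\int_\Omega W_a|\partial_kP|^q\lesssim(\Lambda h)^{-q}\int_\Omega W_a|P|^q .
\end{equation}
If $a\in\Ai$, then also
\begin{equation}\label{eq:fisher}
\int_{\{W_a>0\}}\frac{|\nabla W_a|^2}{W_a}P^2\lesssim h^{-2}\int_\Omega W_aP^2 .
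\end{equation}
\end{lemma}

\subsection{Local quadratures and nodal volumes}

Set $\mu_i^a:=\int_{C_i}w_a$, so that $\sum_a\mu_i^a=m_i$.

\begin{lemma}[Local positive quadrature]\label{lem:quad}
There is $\Lambda$, depending only on $\Omega$, such that for every $a\in\Aa$ there are weights $\omega_i^a$ satisfying
\begin{equation}\label{eq:quad}
\tfrac12\mu_i^a\le\omega_i^a\le\tfrac32\mu_i^a,\qquad
\sum_i\omega_i^aP(x_i)=\int_\Omega w_aP\quad\forall P\in\Poly{2p}.
\end{equation}
\end{lemma}

\begin{proof}
For $x\in C_i$, Taylor's formula gives
\[
|P(x_i)-P(x)|\le\sum_{\alpha\ne0}\frac{h^{|\alpha|}}{\alpha!}|\partial^\alpha P(x)| .
\]
The space $\Poly{2p}$ is stable under differentiation, so \eqref{eq:inverse} with $q=1$ can be iterated.
This yields $\int_\Omega W_a|\partial^\alpha P|\le(C_1/(\Lambda h))^{|\alpha|}\int_\Omega W_a|P|$.
As $w_a\simeq W_a$, we obtain
\[
\sum_i\int_{C_i}w_a(x)\,|P(x_i)-P(x)|\,dx\le C_2\big(e^{dC_1/\Lambda}-1\big)\int_\Omega w_a|P| ,
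\]
with $C_1,C_2$ depending only on $\Omega$.
Fix $\Lambda$ so that the factor in front of the last integral is at most $\frac13$.
Setting $\ell(P):=\int_\Omega w_aP-\sum_i\mu_i^aP(x_i)$, we then have
\[
\sum_i\mu_i^a|P(x_i)|\ge\frac23\int_\Omega w_a|P|,\qquad
|\ell(P)|\le\frac13\int_\Omega w_a|P|\le\frac12\sum_i\mu_i^a|P(x_i)| .
\]
The first inequality shows that $P\mapsto P_X$ embeds $\Poly{2p}$ in the weighted space $\ell^1(\mu^a)$.
The second shows that $\ell$ has norm at most $\frac12$ on the image.
By the Hahn--Banach theorem, there are numbers $|\theta_i|\le\frac12$ with $\ell(P)=\sum_i\mu_i^a\theta_iP(x_i)$.
Take $\omega_i^a:=(1+\theta_i)\mu_i^a$.
\end{proof}

For definiteness, let $\omega^a$ be the solution of \eqref{eq:quad} with least Euclidean norm.
It involves only the nodes in
\[
\Omega_a:=\{x\in\overline\Omega:\dist(x,\supp W_a)\le h\}.
\]
This set has diameter $\lesssim ph$ if $a\in\Ai$, and $\lesssim p^2h$ if $a\in\Ab$.
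We define the nodal volumes and the discrete products by
\[
V_i:=\sum_a\omega_i^a,\qquad (f,g)_a:=\sum_i\omega_i^af_ig_i,\qquad (f,g)_V:=\sum_iV_if_ig_i=\sum_a(f,g)_a ,
\]
and write $\|f\|_V:=(f,f)_V^{1/2}$.

\subsection{Moment-preserving reconstruction}

For a nodal vector $f$, let $\Pi_af\in\Poly{p}$ be the solution of the local problem
\begin{equation}\label{eq:local}
\int_\Omega w_a(\Pi_af)P=(f,P_X)_a\qquad\forall P\in\Poly{p}.
\end{equation}
By \eqref{eq:quad}, the left-hand side equals $((\Pi_af)_X,P_X)_a$.
Hence $\Pi_a$ is the orthogonal projector on $\Poly{p}$ for the product $(\cdot,\cdot)_a$, and
\begin{equation}\label{eq:Pi}
\Pi_aP_X=P\quad\forall P\in\Poly{p},\qquad \int_\Omega w_a(\Pi_af)^2\le(f,f)_a .
\end{equation}
The \emph{reconstruction} of $f$ is the Lipschitz function
\[
\Rec f:=\sum_{a\in\Aa}w_a\,\Pi_af .
\]
Local approximability is measured by
\begin{align*}
\varepsilon(v)&:=\max_a\min_{P\in\Poly{p}}\|v-P\|_{L^\infty(\Omega_a)},\\
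\eta(v)&:=\max_a\min_{P\in\Poly{p}}\Big(h^{-1}\|v-P\|_{L^\infty(\Omega_a)}+\|\nabla(v-P)\|_{L^\infty(\Omega_a)}\Big).
\end{align*}
Observe that $\varepsilon(v)\le h\,\eta(v)$ and $\varepsilon(\partial_kv)\le\eta(v)$.

\begin{lemma}[Properties of $\Rec$]\label{lem:rec}
For every nodal vector $f$, the following hold.
\begin{enumerate}
\item[(i)] \emph{Preservation of polynomials and moments.} For all $P\in\Poly{p}$,
\begin{equation}\label{eq:moments}
\Rec P_X=P,\qquad \int_\Omega(\Rec f)P=(f,P_X)_V .
\end{equation}
\item[(ii)] \emph{Boundedness.}
\begin{equation}\label{eq:bounded}
\|\Rec f\|\le\|f\|_V,\qquad h\|\nabla\Rec f\|+h^{1/2}\|\Rec f\|_\partial\lesssim\|f\|_V .
\end{equation}
\item[(iii)] \emph{Approximation.} For all $v\in C^1(\overline\Omega)$, the function $\xi:=\Rec v_X-v$ satisfies
\begin{equation}\label{eq:approx}
h^{-1}\|\xi\|+\|\nabla\xi\|+h^{-1/2}\|\xi\|_\partial\lesssim\eta(v).
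\end{equation}
\item[(iv)] \emph{Consistency.} For all $v\in C^0(\overline\Omega)$,
\begin{equation}\label{eq:consist}
\Big|(v_X,f)_V-\int_\Omega v\,\Rec f\Big|\lesssim\varepsilon(v)\|f\|_V .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{(i) Preservation of polynomials and moments.}
The first identity follows from \eqref{eq:Pi} and $\sum_aw_a=1$.
The second is the sum of \eqref{eq:local} over $a$.

\medskip\noindent
\emph{(ii) Boundedness.}
We first show that, for any family of polynomials $P_a\in\Poly{p}$,
\begin{equation}\label{eq:glue}
\Big\|\sum_aw_aP_a\Big\|^2\le S,\qquad
\Big\|\nabla\sum_aw_aP_a\Big\|^2\lesssim h^{-2}S,\qquad
S:=\sum_a\int_\Omega w_aP_a^2 .
\end{equation}
The first bound is Jensen's inequality.
For the second, let $G:=\sum_aW_aP_a$, so that $\sum_aw_aP_a=G/Z$.
By Lemma \ref{lem:pu} and the first bound, $\|G\|^2\lesssim S$ and $|\nabla(G/Z)|\lesssim|\nabla G|+h^{-1}|G|$.
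Split
\[
\nabla G=\sum_{a\in\Aa}W_a\nabla P_a+\sum_{a\in\Ai}P_a\nabla W_a+\sum_{b\in\Ab}P_b\nabla W_b
=:\mathfrak T_1+\mathfrak T_2+\mathfrak T_3 .
\]
The Cauchy--Schwarz inequality gives, pointwise,
\[
|\mathfrak T_1|^2\le Z\sum_aW_a|\nabla P_a|^2,\qquad
|\mathfrak T_2|^2\le Z\sum_{a\in\Ai,\;W_a>0}\frac{|\nabla W_a|^2}{W_a}P_a^2 .
\]
Bounded overlap and \eqref{eq:gradWb} give $|\mathfrak T_3|^2\lesssim h^{-2}\sum_bW_bP_b^2$.
Integrating, and using \eqref{eq:inverse} with $q=2$ and \eqref{eq:fisher}, we get $\|\nabla G\|^2\lesssim h^{-2}S$.
This proves \eqref{eq:glue}.

Now take $P_a=\Pi_af$.
By \eqref{eq:Pi}, $S\le\|f\|_V^2$, which gives the two bounds in $\Omega$.
The bound on $\partial\Omega$ follows from $h\lesssim1$ and the trace inequality
\begin{equation}\label{eq:trace}
\|z\|_\partial^2\lesssim\|z\|\big(\|z\|+\|\nabla z\|\big)\qquad\forall z\in H^1(\Omega).
\end{equation}

\medskip\noindent
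\emph{(iii) Approximation.}
Let $P_a$ attain the minimum in the definition of $\eta(v)$, and set $z_a:=v-P_a$.
By \eqref{eq:Pi},
\[
\xi=\sum_aw_a\,\Pi_a(z_a)_X-\sum_aw_az_a .
\]
Since $\sum_i\omega_i^a=\int_\Omega w_a$, we have
\[
\sum_a\int_\Omega w_a\big(\Pi_a(z_a)_X\big)^2\le\sum_a\big((z_a)_X,(z_a)_X\big)_a\le h^2\eta(v)^2|\Omega| .
\]
Thus \eqref{eq:glue} bounds the first sum and its gradient as required.
The second sum is pointwise at most $h\,\eta(v)$, and its gradient is $\lesssim\eta(v)$ by Lemma \ref{lem:pu}.
The boundary term follows from \eqref{eq:trace}.

\medskip\noindent
\emph{(iv) Consistency.}
Let now $P_a$ attain the minimum in the definition of $\varepsilon(v)$, and set again $z_a:=v-P_a$.
By \eqref{eq:local},
\[
(v_X,f)_V-\int_\Omega v\,\Rec f=\sum_a\Big[\big((z_a)_X,f\big)_a-\int_\Omega w_az_a\,\Pi_af\Big].
\]
By \eqref{eq:Pi}, each bracket is at most $2\varepsilon(v)\big(\int_\Omega w_a\big)^{1/2}(f,f)_a^{1/2}$ in absolute value.
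The Cauchy--Schwarz inequality in $a$ concludes the proof.
\end{proof}

\section{Discrete operators and main results}\label{sec:main}

\subsection{Summation-by-parts operators}

We define $Q_k$, $E_k$ and $D_k$ by
\begin{equation}\label{eq:def}
f^\top Q_kg:=\int_\Omega\Rec f\,\partial_k\Rec g,\qquad
f^\top E_kg:=\int_{\partial\Omega}\Rec f\,\Rec g\,n_k,\qquad
D_k:=V^{-1}Q_k .
\end{equation}

\begin{theorem}[SBP operators on general point clouds]\label{thm:main}
There are $c,C>0$, depending only on $\Omega$, with the following property.
Let $p\ge1$, and let $X\subset\overline\Omega$ be any finite set whose fill distance satisfies $p^2h\le c$.
Then \eqref{eq:def} defines diagonal-norm SBP operators of degree $p$, and:
\begin{enumerate}
\item[(i)] \emph{Positivity.} $\frac12m_i\le V_i\le\frac32m_i$ for all $i$.
\item[(ii)] \emph{Sparsity.} $(Q_k)_{ij}=(E_k)_{ij}=0$ if $|x_i-x_j|>Cp^2h$.
If $\dist(x_i,\partial\Omega)\ge Cp^2h$, then the $i$-th row of $E_k$ vanishes, and $(Q_k)_{ij}=0$ if $|x_i-x_j|>Cph$.
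\item[(iii)] \emph{Boundedness.} $\|D_kf\|_V\le Ch^{-1}\|f\|_V$ for all $f$.
\item[(iv)] \emph{Local construction.} Given $\Omega$, $p$ and $h$, the volume $V_i$ and the $i$-th rows of $Q_k$ and $E_k$ depend only on the nodes within distance $Cp^2h$ of $x_i$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose $c$ so that \eqref{eq:small} holds with the value of $\Lambda$ from Lemma \ref{lem:quad}.
Item (i) is the sum over $a$ of the inequalities in \eqref{eq:quad}.
In particular, $V$ is positive.

Let $P\in\Poly{p}$.
Using first one and then the other identity in \eqref{eq:moments}, we have, for all $f$,
\[
(f,D_kP_X)_V=\int_\Omega\Rec f\,\partial_kP=\big(f,(\partial_kP)_X\big)_V ,
\]
which is \eqref{eq:sbp:a}.
The divergence theorem for the Lipschitz function $\Rec f\,\Rec g$ gives $Q_k+Q_k^\top=E_k$.
The rest of \eqref{eq:sbp:b} follows from $\Rec P_X=P$.
Item (iii) follows from $|(g,D_kf)_V|\le\|\Rec g\|\,\|\nabla\Rec f\|$ and \eqref{eq:bounded}.

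Let $e_i$ be the $i$-th coordinate vector.
Then $\Pi_ae_i=0$ unless $x_i\in\Omega_a$.
Hence $(Q_k)_{ij}$ and $(E_k)_{ij}$ are sums over pairs $a,a'\in\Aa$ such that
\[
x_i\in\Omega_a,\qquad x_j\in\Omega_{a'},\qquad \supp w_a\cap\supp w_{a'}\neq\emptyset .
\]
All patches have diameter $\lesssim p^2h$, and each boundary patch contains a point of $\partial\Omega$.
So, for $C$ large enough, $\dist(x_i,\partial\Omega)\ge Cp^2h$ forces $a$ and $a'$ to be interior.
Such patches have diameter $\lesssim ph$, and their weights vanish on $\partial\Omega$.
This proves (ii).
Finally, $\omega^a$ and $\Pi_a$ depend only on the nodes in $\Omega_a$ and on their Voronoi cells, and each cell is determined by the nodes within $2h$ of its own node.
This proves (iv).
\end{proof}

\begin{remark}[Flux form and number of neighbours]
If the $i$-th row of $E_k$ vanishes, then $(Q_k)_{ij}=-(Q_k)_{ji}$ for all $j$.
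Since also $\sum_j(Q_k)_{ij}=0$,
\[
V_i(D_kf)_i=\sum_j(Q_k)_{ij}(f_i+f_j).
\]
Thus $D_k$ is a sum of pairwise exchanges that cancel exactly, as in a particle method.
If the nodes are separated by a fixed multiple of $h$, each node outside the boundary layer has $O(p^d)$ neighbours, independently of $h$.
\end{remark}

\subsection{Discrete problem and error estimate}

Let $A_1,\dots,A_d$ be constant symmetric matrices, on which hidden constants may now depend.
Set $A_n:=\sum_kn_kA_k$ and $A_n^-:=\frac12(|A_n|-A_n)$.
We consider
\begin{equation}\label{eq:pde}
\partial_tu+\sum_kA_k\partial_ku=0\quad\text{in }(0,t_{\rm F})\times\Omega,\qquad
A_n^-(u-g)=0\quad\text{on }(0,t_{\rm F})\times\partial\Omega .
\end{equation}
The operators above act componentwise on vector-valued data.
Define
\[
B(U,F):=\sum_k(A_kD_kU,F)_V+\int_{\partial\Omega}A_n^-\Rec U\cdot\Rec F .
\]
The semi-discrete problem reads: find nodal values $U(t)$ such that $U(0)=u(0)_X$ and
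\begin{equation}\label{eq:scheme}
(U',F)_V+B(U,F)=\int_{\partial\Omega}A_n^-g\cdot\Rec F\qquad\forall F .
\end{equation}

\begin{theorem}[Stability and error estimate]\label{thm:error}
Under the assumptions of Theorem \ref{thm:main}:
\begin{enumerate}
\item[(i)] \emph{Stability.} $B(U,U)\ge0$ and $|B(U,F)|\lesssim h^{-1}\|U\|_V\|F\|_V$.
In particular, $\|U(t)\|_V$ is nonincreasing if $g=0$.
\item[(ii)] \emph{Error estimate.} If $u\in C^1([0,t_{\rm F}]\times\overline\Omega)$ solves \eqref{eq:pde}, then
\begin{equation}\label{eq:error}
\|U(t)-u(t)_X\|_V\lesssim\int_0^t\eta(u(\tau))\,d\tau\qquad\forall t\in[0,t_{\rm F}].
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{(i) Stability.}
By \eqref{eq:def} and the symmetry of the $A_k$,
\[
B(U,U)=\int_{\partial\Omega}\big(\tfrac12A_n+A_n^-\big)\Rec U\cdot\Rec U=\frac12\int_{\partial\Omega}|A_n|\Rec U\cdot\Rec U\ge0 .
\]
The upper bound follows from \eqref{eq:bounded}.

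\medskip\noindent
\emph{(ii) Error estimate.}
Let $e:=u_X-U$ and $\xi:=\Rec u_X-u$.
Testing \eqref{eq:pde} with $\Rec F$ and using \eqref{eq:scheme}, we find
\begin{align*}
(e',F)_V+B(e,F)
&=\Big[\big((\partial_tu)_X,F\big)_V-\int_\Omega\partial_tu\cdot\Rec F\Big]\\
&\quad+\sum_k\int_\Omega A_k\partial_k\xi\cdot\Rec F+\int_{\partial\Omega}A_n^-\xi\cdot\Rec F .
\end{align*}
Since $\partial_tu=-\sum_kA_k\partial_ku$, we have $\varepsilon(\partial_tu)\lesssim\eta(u)$.
So the bracket is $\lesssim\eta(u)\|F\|_V$ by \eqref{eq:consist}.
The other two terms obey the same bound by \eqref{eq:approx} and \eqref{eq:bounded}.
Taking $F=e$ and using (i), we get $\frac{d}{dt}\|e\|_V^2\lesssim\eta(u)\|e\|_V$.
As $e(0)=0$, \eqref{eq:error} follows.
\end{proof}

\begin{remark}[Convergence rates]
Each $\Omega_a$ lies in a ball of radius $\lesssim p^2h$ centered at $a$, so $\eta$ can be estimated with the Taylor polynomial at $a$.
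If $u(t)$ extends to a $C^{p+1}$ function on $\Real^d$, with bounds uniform in $t$, the error is $O(h^p)$ for fixed $p$.

Suppose instead that $u(t)$ extends holomorphically to a fixed complex neighbourhood of $\overline\Omega$, with a uniform bound.
Cauchy's estimates then give $\eta(u(t))=O(h^{-1}2^{-p})$ as soon as $p^2h$ is below a constant depending on that neighbourhood.
Taking $p=\lfloor c_1h^{-1/2}\rfloor$ with $c_1$ small, the error is $O(\exp(-c_2h^{-1/2}))$ for some $c_2>0$.
This root-exponential rate is the one that limits stable approximation of analytic functions from equispaced samples \cite{PTK}.
\end{remark}

\begin{remark}[Time step]
By Theorem \ref{thm:error}(i), the spatial operator is semibounded and has norm $\lesssim h^{-1}$.
The explicit three-stage Runge--Kutta method of order three is therefore strongly stable if $\Delta t$ is at most a fixed multiple of $h$ \cite{Tadmor}.
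This multiple depends neither on $p$ nor on the smallest volume $V_i$.
\end{remark}

\begin{remark}[Changing the nodes]
Let $X'$ be a second cloud satisfying the assumptions of Theorem \ref{thm:main} for the same $p$, with volumes $V'$ and reconstruction $\Rec'$.
Define the transfer operator $T$ by $(Tf,f')_{V'}:=\int_\Omega\Rec f\,\Rec'f'$ for all nodal vectors $f'$ on $X'$.
By \eqref{eq:moments} and \eqref{eq:bounded}, for all $P\in\Poly{p}$,
\[
TP_X=P_{X'},\qquad (Tf,P_{X'})_{V'}=(f,P_X)_V,\qquad \|Tf\|_{V'}\le\|f\|_V .
\]
Nodes can thus be moved, added or removed during a computation by a local operation that is exact on $\Poly{p}$, conserves all moments of degree $\le p$, and does not increase the energy.
\end{remark}

\section{Sharpness}\label{sec:sharp}

The dependence on $p$ in Theorem \ref{thm:main} is forced already by a uniform grid.
Let $\Omega=(0,1)^d$, and let $X$ consist of the centers of the cubes of a uniform partition with side $\kappa$, so that $h=\sqrt d\,\kappa/2$.
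The arguments below are classical in approximation theory.

\begin{proposition}[Lower bounds]
Let $D_k=V^{-1}Q_k$ be any diagonal-norm SBP operators of degree $p\ge2$ on this grid.
\begin{enumerate}
\item[(i)] \emph{Degree.} $p^2h\lesssim1$.
\item[(ii)] \emph{Interior radius.} For every $i$ there is $j$ with $(D_1)_{ij}\ne0$ and $|x_i-x_j|\ge p\kappa/2$.
\item[(iii)] \emph{Boundary radius.} Suppose that items (i) and (iii) of Theorem \ref{thm:main} hold, with some constant $C$.
For every node $x_i$ with first coordinate $\kappa/2$, there is $j$ with $(D_1)_{ij}\ne0$ and $|x_i-x_j|\ge c'(p/\log p)^2\kappa$, where $c'>0$ depends only on $C$ and $d$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{(i) Degree.}
By \eqref{eq:sbp}, $\sum_iV_i\,\partial_1(P\widetilde P)(x_i)=\int_\Omega\partial_1(P\widetilde P)$ for all $P,\widetilde P\in\Poly{p}$.
Hence the $V_i$ form a quadrature rule exact on $\Poly{2p-1}$, as observed in \cite{HDZ}.
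Let $\ell_p$ be the Legendre polynomial of degree $p$ on $(0,1)$.
Its smallest zero satisfies $t_*\lesssim p^{-2}$ \cite[Chapter VI]{Szego}.
The polynomial $G(t):=\ell_p(t)/(t-t_*)$ satisfies
\[
\int_0^1(t-t_*)G^2=0,\qquad\int_0^1G^2>0 ,
\]
and both integrands have degree at most $2p-1$.
Regard them as functions of the first coordinate.
If $\kappa/2>t_*$, the first identity and the positivity of the $V_i$ force $G$ to vanish at every node, which contradicts the second.
So $\kappa/2\le t_*$.

\medskip\noindent
\emph{(ii) Interior radius.}
Let $t:=(x-x_i)_1/\kappa$ and $m:=\lceil p/2\rceil-1$.
The polynomial $\prod_{l=-m}^m(t-l)$ belongs to $\Poly{p}$, has nonzero derivative at $x_i$, and vanishes at all nodes with $|t|<m+1$.
The claim follows from \eqref{eq:sbp:a}.

\medskip\noindent
\emph{(iii) Boundary radius.}
Let $J\ge2$ be an integer such that $(D_1)_{ij}=0$ whenever $|x_i-x_j|>J\kappa$.
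The assumptions give $|(D_1)_{ij}|\lesssim\kappa^{-1}$, where hidden constants now depend on $C$.
With $t$ as above and $T_{p-1}$ the Chebyshev polynomial, let
\[
P:=t\,T_{p-1}\Big(\frac{J+1-2t}{J-1}\Big)\in\Poly{p}.
\]
The stencil has at most $(2J+1)^d$ nodes.
At each of them $t\in\{0,1,\dots,J\}$, and so $|P|\le J$.
Therefore, by \eqref{eq:sbp:a},
\[
\frac12\,e^{2(p-1)/\sqrt J}\le\frac12\Big(\frac{\sqrt J+1}{\sqrt J-1}\Big)^{p-1}\le T_{p-1}\Big(\frac{J+1}{J-1}\Big)=\kappa\,\partial_1P(x_i)\lesssim J^{d+1}.
\]
Either $J>p^2$, or taking logarithms gives $p/\sqrt J\lesssim\log p$.
In both cases $J\gtrsim(p/\log p)^2$.
Taking the smallest admissible $J$, and using (ii) if $J=2$, we conclude.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:inverse}}\label{sec:appx}

Let $\sigma(t):=1-t^2$, and let $\|\cdot\|_q$ be the norm of $L^q(-1,1)$.
We use the classical inequalities of Markov, Bernstein and Nikolskii \cite{DL,DT}.
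For a univariate polynomial $g$ of degree at most $m\ge1$ and $q\in\{1,2,\infty\}$, they read, with absolute constants,
\begin{equation}\label{eq:classical}
\|g'\|_q\lesssim m^2\|g\|_q,\qquad
\|\sigma^{1/2}g'\|_q\lesssim m\|g\|_q,\qquad
\|g\|_\infty\lesssim m^2\|g\|_q .
\end{equation}
We also use Chebyshev's inequality $|g(t)|\le|T_m(t)|\,\|g\|_\infty$ for $|t|\ge1$.

\medskip\noindent
\emph{(A) Interior patches.}
We claim that, for every univariate polynomial $P$ of degree at most $N=2p$ and for $q\in\{1,2\}$,
\begin{equation}\label{eq:1d}
\int_{-1}^1\sigma^N|P'|^q\lesssim N^q\int_{-1}^1\sigma^N|P|^q,\qquad
\int_{-1}^1\sigma^{N-2}|P|^q\lesssim\int_{-1}^1\sigma^N|P|^q .
\end{equation}
Since $N$ is even, $g:=\sigma^{N/q}P$ is a polynomial of degree at most $3N$.
The integral on both right-hand sides equals $\|g\|_q^q$.
We treat separately the parts of $(-1,1)$ where $\sigma\le\delta$ and where $\sigma>\delta$, with $\delta:=1/32$.

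Let $K:=\max_{|t|\le1/2}|P(t)|$.
Nikolskii's inequality gives
\[
K\le(4/3)^{N/q}\|g\|_\infty\lesssim N^2(4/3)^{N/q}\|g\|_q .
\]
Chebyshev's inequality gives $\|P\|_\infty\le T_N(2)K\le4^NK$, and Markov's inequality then gives $\|P'\|_\infty\lesssim N^24^NK$.
Consequently,
\[
\int_{\{\sigma\le\delta\}}\sigma^{N-2}\big(|P|^q+|P'|^q\big)
\lesssim N^8\,\delta^{N-2}\,16^N(4/3)^N\|g\|_q^q
=\delta^{-2}N^8(2/3)^N\|g\|_q^q\lesssim\|g\|_q^q .
\]
Where $\sigma>\delta$, we have $\sigma^{N-2}\le\delta^{-2}\sigma^N$ and
\[
|\sigma^{N/q}P'|=\Big|g'+\frac{2N}{q}\,\frac{t}{\sigma}\,g\Big|\le\delta^{-1/2}\sigma^{1/2}|g'|+2N\delta^{-1}|g| .
\]
Bernstein's inequality in \eqref{eq:classical} now completes the proof of \eqref{eq:1d}.

Let $a\in\Ai$ and $P\in\Poly{2p}$.
Apply \eqref{eq:1d} in the variable $t=(x-a)_k/r$, multiply by the remaining factors of $W_a$, and integrate in the other variables.
Since $N/r=2/(\Lambda h)$, the first inequality gives \eqref{eq:inverse}.
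The second gives \eqref{eq:fisher}, because $|(\sigma^N)'|^2/\sigma^N\le4N^2\sigma^{N-2}$.

\medskip\noindent
\emph{(B) Boundary patches.}
Let $b\in\Ab$ and $\rho\in[\varrho,2\varrho]$, and set $\Sigma_\rho:=\Omega\cap\{\nu_b<\rho\}$.
We first check that $\Sigma_\rho$ is star-shaped with respect to every point $z$ of the ball of radius $\rho$ centered at $z_0:=(0,M\rho/2)$.
This ball lies in the convex cylinder $\{\nu_b<\rho\}$, and its points satisfy $|z'|<\rho$ and $z_d>3L\rho$.
For $y\in\Sigma_\rho$ and $\theta\in[0,1]$, the height of $(1-\theta)y+\theta z$ above the graph of $\varphi$ is at least
\[
(1-\theta)\big(y_d-\varphi(y')\big)+\theta\big(z_d-\varphi(y')-L|z'-y'|\big).
\]
This is positive, since $|\varphi(y')|\le L\rho$ and $|z'-y'|\le2\rho$.

Fix such a point $z$, and use polar coordinates centered at $z$.
Each ray meets $\Sigma_\rho$ in an interval $(0,t_0)$, on which $P$ is a polynomial of degree at most $2p$ in the radius $t$.
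On each dyadic piece $(2^{-j-1}t_0,2^{-j}t_0)$, the Jacobian $t^{d-1}$ is comparable to a constant, and $t$ is comparable to the length of the piece.
Markov's inequality on each piece therefore yields
\[
\int_0^{t_0}|t\,\partial_tP|^q\,t^{d-1}dt\lesssim p^{2q}\int_0^{t_0}|P|^q\,t^{d-1}dt .
\]
Integrating over the directions, we get
\[
\|(x-z)\cdot\nabla P\|_{L^q(\Sigma_\rho)}\lesssim p^2\|P\|_{L^q(\Sigma_\rho)} .
\]
Apply this with $z=z_0$, and with $z$ equal to $z_0$ shifted by $\rho/2$ along the $k$-th axis of $\Real^d$.
The two functions on the left differ by $\frac\rho2\partial_kP$.
Since $p^2/\rho\le1/(\Lambda h)$, it follows that
\[
\int_{\Sigma_\rho}|\partial_kP|^q\lesssim(\Lambda h)^{-q}\int_{\Sigma_\rho}|P|^q .
\]
Finally, on $\Omega$ we have
\[
W_b=\int_\varrho^{2\varrho}\mathbf 1_{\Sigma_\rho}\;\frac2\varrho\Big(2-\frac\rho\varrho\Big)\,d\rho .
\]
Integrating the previous inequality against this nonnegative density gives \eqref{eq:inverse} for $b$. \qed

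\end{document}
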